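\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact limiting profiles of arbitrary peaking regimes\\
for quasilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider divergence form equations with measurable coefficients modelled on
\[
(|u|^{p-1}u)_t-\Lambda\dv(|\nabla u|^{p-1}\nabla u)+b(t,x)|u|^{\lambda-1}u=0
\quad\text{in }(0,T)\times\Omega,\qquad \lambda>p>0,\ b\ge0 .
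\]
Let the global energy of $u$ be bounded by an arbitrary nondecreasing function $F(t)$
that blows up at $t=T$. We estimate the energy at distance $s$ from $\partial\Omega$,
and $u$ itself, in terms of
\[
\sup_{0<\tau<T}F(\tau)\exp\Big[-p\Big(\frac{s^{p+1}}{(p+1)\Lambda(T-\tau)}\Big)^{1/p}\Big],
\]
and for every $F$ we construct a solution that satisfies a matching lower estimate.
This gives the exact depth of localization of every regime. For
$F=\exp(\omega(T-t)^{-1/(p+\mu)})$ it gives the optimal constant in the exponent of the
limiting profile and proves a conjecture of Shishkov and Yevgenieva. When $b$ degenerates
at $t=T$, we obtain two-sided estimates and the exact depth of the blow-up layer for all
large solutions of the model equation.
\end{abstract}

\section{Introduction and statement of the results}

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded open set, $0<T<\infty$,
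$Q=(0,T)\times\Omega$ and $\lambda>p>0$. We write
\[
q=p+1,\qquad d(x)=\dist(x,\partial\Omega),\qquad
\Omega(s)=\{x\in\Omega:d(x)>s\},\qquad R=\max_\Omega d .
\]
The subject of the paper is the equation
\begin{equation}\label{eq}
(|u|^{p-1}u)_t-\dv a(t,x,u,\nabla u)+b(t,x)|u|^{\lambda-1}u=0\quad\text{in }Q.
\end{equation}
The potential $b\ge0$ is measurable, and $b\equiv0$ is the main case. The
Carath\'eodory vector field $a=a(t,x,z,\xi)$ satisfies
\begin{equation}\label{struct}
d_0|\xi|^{q}\le a\cdot\xi,\qquad |a|^{q}\le\Lambda\,(a\cdot\xi)^p,
\qquad 0<d_0\le\Lambda<\infty .
\end{equation}
This is a reparametrization of the usual coercivity and growth conditions. Indeed,
\eqref{struct} implies $|a|\le\Lambda|\xi|^p$. Conversely, the conditions
$a\cdot\xi\ge d_0|\xi|^q$, $|a_i|\le d_1|\xi|^p$ of \cite{SY1} imply \eqref{struct} with
$\Lambda=n^{q/2}d_1^qd_0^{-p}$. The \emph{model operator}
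\begin{equation}\label{model}
a=\Lambda|\xi|^{p-1}\xi
\end{equation}
satisfies the second condition in \eqref{struct} with equality.

\begin{definition}
A weak solution of \eqref{eq} is a function
$u\in C((0,T);L^q_{loc}(\Omega))\cap L^q_{loc}((0,T);W^{1,q}_{loc}(\Omega))$ such that
$b|u|^\lambda\in L^1_{loc}(Q)$ and \eqref{eq} holds in the sense of distributions. For
$b\equiv0$ it is called an energy solution if moreover
$u\in C([0,T);L^q(\Omega))\cap L^q_{loc}([0,T);W^{1,q}(\Omega))$.
\end{definition}

In pointwise statements, $u(t,x)$ means the upper limit as $r\to0$ of the averages of
$u(t,\cdot)$ over the balls $B_r(x)$. For $0<t\le T$ and $s\ge0$ we set
\[
\E(t,s)=\E^{(u)}(t,s)=\sup_{0<\tau<t}\int_{\Omega(s)}|u(\tau,x)|^qdx
+\int_0^t\!\!\int_{\Omega(s)}|\nabla u|^q\,dx\,d\tau .
\]
A \emph{peaking regime} is a nondecreasing function $F:[0,T)\to(0,\infty)$ with
$F(t)\to\infty$ as $t\to T$. The question is how large $\E(T,s)$ can be under the condition
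\begin{equation}\label{class}
\E(t,0)\le F(t)\qquad\forall\,t<T .
\end{equation}

For particular equations, peaking regimes have long been studied with explicit formulas,
self-similar solutions and barriers; see \cite{SGKM,GH}. For the one-dimensional heat
equation the depth of localization can be read off from the heat potential, and the
description of fast regimes by a Hamilton--Jacobi equation also belongs to this theory
\cite{SGKM}. General equations were treated by the energy method of Shishkov and Shchelkov
\cite{ShSh}, developed in \cite{GS1,GS2,KSS}. For $F=\exp(\omega(T-t)^{-1/p})$ that method
gives $\E(T,s)<\infty$ when $s>c\,\omega^{p/q}$, with an unspecified constant $c$. For
$C^2$ domains, continuous $a$, and
\begin{equation}\label{Fmu}
F_\mu(t)=\exp\big(\omega(T-t)^{-\frac1{p+\mu}}\big),\qquad\omega,\mu>0,
\end{equation}
Shishkov and Yevgenieva \cite[Theorem 1.1]{SY1} proved that
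\begin{equation}\label{SY}
\E(T,s)\le c_1\exp\big(c_2\,\omega^{\frac{p+\mu}\mu}s^{-\frac{p+1}\mu}\big)
\quad\text{for small }s,
\end{equation}
and conjectured that the dependence on $\omega$ and $\mu$ cannot be improved. Upper
estimates for power regimes were obtained in \cite{Y1} and, for slow diffusion equations,
in \cite{SY2,Y2}.

We answer the question for all regimes at once, from above and from below. Put
\begin{equation}\label{Z}
Z(s,\theta)=p\,q^{-\frac qp}\Big(\frac{s^q}{\Lambda\theta}\Big)^{\frac1p},\qquad
\Pi_F(t,s)=\sup_{0<\tau<t}F(\tau)\,e^{-qZ(s,t-\tau)},\qquad N=\frac{q(n+p+q)}p .
\end{equation}
Thus $q^{-1}\ln\Pi_F$ is given by the Hopf--Lax formula for the equation
$\psi_t=\Lambda|\psi_s|^q$ with boundary values $q^{-1}\ln F$ at $s=0$.

\begin{theorem}\label{T1}
Let $u$ be a weak solution of \eqref{eq}, \eqref{struct} that satisfies \eqref{class} with
an arbitrary regime $F$, and let $K\ge1$. Then
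\begin{equation}\label{upper}
\E(t,s)+s^n\sup_{(t/2,t)\times\Omega(s)}|u|^q\le C\eps^{-N}\,\Pi_F\big(t,(1-\eps)s\big)
\end{equation}
whenever $0<t\le T$, $0<s\le(K\Lambda t)^{1/q}$ and $0<\eps\le\frac12$. The constant $C$
depends only on $n,p,d_0,\Lambda,K$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Omega$ be a bounded Lipschitz domain, let $a$ be the model operator and let
$b\equiv0$. For every regime $F$ there is an energy solution $u\ge0$, nondecreasing in $t$
and with $u(0,\cdot)=0$, that satisfies \eqref{class} and has the following property. For
every $s_0\in(0,R)$,
\begin{equation}\label{lower}
\E(T,s)\ge\int_{\Omega(s)}u(T,x)^q\,dx\ge c\,\eps^{N}\,\Pi_F\big(T,(1+\eps)s\big)
\qquad\forall\,s\in(0,s_0],\ \forall\,\eps\in(0,\tfrac12].
\end{equation}
Here $u(T,x)=\lim_{t\to T}u(t,x)\le\infty$, and $c>0$ depends only on
$n,p,\Lambda,T,\Omega,s_0$.
\end{theorem}

\begin{corollary}\label{C1}
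Let $F=F_\mu$ and
\begin{equation}\label{X}
X(s)=c_*\,\omega^{\frac{p+\mu}\mu}s^{-\frac{p+1}\mu},\qquad
c_*=\mu\Big(\frac{(p+1)\Lambda}{(p+\mu)^{p+\mu}}\Big)^{\frac1\mu}.
\end{equation}
Every solution in Theorem \ref{T1} satisfies
\[
\E(T,s)\le C(1+X(s))^{N}e^{X(s)}\qquad\forall\,s>0.
\]
The solution in Theorem \ref{T2} satisfies
\[
\E(T,s)\ge c\,(1+X(s))^{-N}e^{X(s)}\qquad\text{if }\ s\le s_0,\quad
(2s)^q\le q\Lambda\Big(\frac\omega{p+\mu}\Big)^pT^{\frac\mu{p+\mu}}.
\]
The constants do not depend on $\omega$ and $s$. In particular, for the latter solution
$\ln\E(T,s)=X(s)+O(\ln s^{-1})$ as $s\to0$.
\end{corollary}

So in the class \eqref{struct} estimate \eqref{SY} is true for every $c_2>c_*$ and false
for every $c_2<c_*$. The model operator with $\Lambda=d_1$ belongs to the class considered
in \cite{SY1}, and therefore the conjecture of that paper holds.

\begin{corollary}\label{C2}
For an arbitrary regime $F$ let
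\[
\omega_*=\limsup_{t\to T}\,(T-t)^{\frac1p}\ln F(t)\in[0,\infty],\qquad
s_*=(q\Lambda)^{\frac1q}(\omega_*/p)^{\frac pq}.
\]
If $s>s_*$, then every solution in Theorem \ref{T1} is bounded in
$(T/2,T)\times\Omega(s)$ and has $\E(T,s)<\infty$. The solution in Theorem \ref{T2} tends
to infinity as $t\to T$ at every point with $d(x)<s_*$.
\end{corollary}

Next we apply the method to potentials $b$ that degenerate at $t=T$. Du, Peng and
Pol\'a\v cik \cite{DPP} constructed and estimated large solutions of the semilinear heat
equation with a power degeneration. Shishkov \cite{Sh} showed that a degeneration of order
$e^{-\omega/(T-t)}$ keeps them bounded at distance greater than $k\sqrt\omega$ from the
boundary, for some $k$. An upper estimate of the type \eqref{SY} is given in
\cite[Theorem 1.2]{SY1}.

We call a weak solution $u\ge0$ \emph{large} if $u(t,x)\to\infty$ as $d(x)\to0$, locally
uniformly in $t\in(0,T)$. For a positive nonincreasing function $\beta$ on $(0,T)$ we set
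\[
\gamma=\frac1{\lambda-p},\qquad
H(t,s)=\sup_{0<\tau<t}\beta(\tau)^{-\gamma}e^{-Z(s,t-\tau)} .
\]

\begin{theorem}\label{T3}
Let $T/2\le t<T$, $x\in\Omega$ and $0<\eps\le\frac12$.

{\rm(i)} Assume \eqref{struct} and $b\ge\beta\,g(d)$ in $Q$, where $g$ is positive and
nondecreasing on $(0,\infty)$. Then every weak solution of \eqref{eq} satisfies
\begin{equation}\label{L1}
|u(t,x)|\le C\eps^{-N_1}\big(r^qg(d(x)-r)\big)^{-\gamma}H\big(t,(1-\eps)r\big)
\qquad\forall\,r\in(0,d(x)).
\end{equation}

{\rm(ii)} Let $\Omega$ be a bounded Lipschitz domain, let $a$ be the model operator, and let
$b_1\beta d^\nu\le b\le b_2\beta d^\nu$ in $Q$ with constants $\nu\ge0$ and $b_1,b_2>0$.
Then every large solution satisfies
\begin{equation}\label{L2}
c\,\eps^{N_1}H\big(t,(1+\eps)d(x)\big)\le d(x)^{(q+\nu)\gamma}\,u(t,x)
\le C\eps^{-N_1}H\big(t,(1-\eps)d(x)\big).
\end{equation}
The positive constants $c,C,N_1$ do not depend on $u,\beta,g,t,x,r,\eps$.
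\end{theorem}

\begin{corollary}\label{C3}
In the situation of Theorem {\rm\ref{T3}(ii)} let
\[
\omega_\beta=\limsup_{t\to T}\,(T-t)^{\frac1p}\ln\frac1{\beta(t)},\qquad
s_\beta=q\Lambda^{\frac1q}\Big(\frac{\omega_\beta}{p(\lambda-p)}\Big)^{\frac pq}.
\]
As $t\to T$, every large solution tends to infinity where $d(x)<s_\beta$ and stays bounded
where $d(x)>s_\beta$. If $\beta=1/F_\mu$, then the lower and the upper limit of $\ln u(t,x)$
as $t\to T$ are both equal to
\[
\mu\Big[\Lambda\Big(\frac q{d(x)}\Big)^q
\Big(\frac{\omega}{(\lambda-p)(p+\mu)}\Big)^{p+\mu}\Big]^{\frac1\mu}
+O\Big(\ln\frac1{d(x)}\Big),\qquad d(x)\to0 .
\]
\end{corollary}

For the heat operator and $\beta=e^{-\omega/(T-t)}$ the depth is thus exactly
$2\sqrt{\omega/(\lambda-1)}$.

\begin{remark}
The constants $c_*$ and $s_*$ are optimal for the class \eqref{struct}; an individual
operator in the class may admit smaller ones. We do not claim that $N$ and $N_1$ are optimal,
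and we do not study the borderline sets $d=s_*$ and $d=s_\beta$. Theorem \ref{T3} is an a
priori statement and does not assert that large solutions exist.
\end{remark}

The upper estimates combine an exponentially weighted integral inequality with a local
maximum estimate. For linear equations this scheme goes back to Aronson \cite{Ar} and
Davies \cite{Da}. S\"urig \cite{Su} used it for the Cauchy problem for the model equation
(Trudinger's equation) on manifolds and obtained sub-Gaussian bounds with an unspecified
constant in the exponent. We need two further ingredients. First, the exact constant is
produced by the norm of $L^{p(p+1)}$, which differs from the energy norm unless $p=1$
(Lemma \ref{Lw} and Remark \ref{Rw}). Second, the resulting inequality can be turned into
a local mean value inequality whose weight takes account of all earlier times at once
(Lemma \ref{Lmv}), so that no regularity of $F$ is needed. The lower estimates rest on
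comparison with Barenblatt's solution \cite{Ba}.

\section{Weighted integral inequalities for weak solutions}

The change of time $t\mapsto\Lambda t$ reduces all statements to the case $\Lambda=1$,
which we assume in the proofs of the lemmas and theorems. It changes $\E$ by at most a
constant factor, and in Theorem \ref{T2} this is compensated by multiplying $u$ by a
constant. We write $A=a(t,x,u,\nabla u)$ and $Q_\rho(t,x)=(t-\rho^q,t)\times B_\rho(x)$.

Let $0<t_1<t_2<T$. A \emph{weight} is a Lipschitz function $W\ge0$ on
$[t_1,t_2]\times\Omega$ that vanishes for $t=t_1$ and for $x$ outside a compact subset of
$\Omega$. Double integrals without a domain are taken over $(t_1,t_2)\times\Omega$. The
first lemma is a form of the integration by parts formula of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{Le}
Let $\phi$ be odd, Lipschitz and piecewise $C^1$, with $\phi'(z)>0$ for $z\ne0$, and let
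$\Phi(z)=p\int_0^z\phi(y)|y|^{p-1}dy$. For every weak solution, every weight and every
$\vartheta\in(0,1]$,
\begin{multline}\label{en}
\int_\Omega\Phi(u)W^q\Big|_{t=t_2}
+\iint\Big((1-\vartheta)\phi'(u)A\cdot\nabla u+b|u|^\lambda|\phi(u)|\Big)W^q\\
\le\iint\Big(q\,\Phi(u)W^pW_t
+\Big(\frac p\vartheta\Big)^p\frac{|\phi(u)|^q}{\phi'(u)^p}\,|\nabla W|^q\Big),
\end{multline}
where the quotient is understood as zero on $\{u=0\}$.
\end{lemma}

\begin{proof}
Put $w=|u|^{p-1}u$. First replace $\phi$ by its truncation at the levels $\pm k$. Average
the equation over $(t-h,t)$ and test it with $\phi(u(t))W(t)^q$. Since $\phi$ is
nondecreasing,
\[
\Phi(u(t))-\Phi(u(t-h))\le\phi(u(t))\big(w(t)-w(t-h)\big).
\]
We integrate over $(t_1,t_2)$ and let $h\to0$. This gives
\[
\int_\Omega\Phi(u)W^q\Big|_{t_2}
+\iint\big(\phi'(u)A\cdot\nabla u+b|u|^\lambda|\phi(u)|\big)W^q
\le q\iint W^p\big(\Phi(u)W_t+|\phi(u)||A||\nabla W|\big).
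\]
The truncation is removed by monotone convergence on the left and dominated convergence
on the right, because $|\phi(u)|\le C|u|$ and $\Phi(u)\le C|u|^q$. By \eqref{struct},
$|A|\le Y^{p/q}$ with $Y=A\cdot\nabla u$. It remains to apply Young's inequality
\[
k_1Y^{p/q}\le k_2Y+p^pq^{-q}k_1^qk_2^{-p}
\]
with $k_1=q|\phi(u)|W^p|\nabla W|$ and $k_2=\vartheta\phi'(u)W^q$.
\end{proof}

The next estimate is classical \cite{Tr,KK}. We recall Moser's proof, since our solutions
may change sign and are not assumed to be bounded.

\begin{lemma}\label{Lm}
Weak solutions are locally bounded. If $m>0$ and the closure of $Q_\rho=Q_\rho(t,x)$ lies
in $Q$, then
\begin{equation}\label{mos}
|u(t,x)|^m\le C\rho^{-n-q}\iint_{Q_\rho}|u|^m,\qquad C=C(n,p,d_0,m).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u\in L^m_{loc}(Q)$ for some $m\ge q$; this is true for $m=q$. Take
$\vartheta=\frac12$ and $\phi(z)=z\min(|z|,k)^{m-q}$ in \eqref{en}. Then
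$\phi'\ge\min(|z|,k)^{m-q}$ and $|\phi|^q(\phi')^{-p}\le|z|^m$, while $\Phi$ increases to
$\frac pm|z|^m$ as $k\to\infty$. Hence, for $0\le W\le1$, the function $f=|u|^{m/q}W$
satisfies
\[
\sup_t\int_\Omega f^q+\iint|\nabla f|^q\le Cm^q\iint|u|^m\big(|W_t|+|\nabla W|^q\big).
\]
Let $\varkappa=1+q/n$. The parabolic Sobolev inequality
$\iint f^{q\varkappa}\le C\big(\sup_t\int f^q\big)^{q/n}\iint|\nabla f|^q$
(see \cite[Ch.~I]{DB}) yields, for $\rho/2\le r_1<r_2\le\rho$,
\[
\|u\|_{L^{m\varkappa}(Q_{r_1})}\le
\big(Cm^q(r_2-r_1)^{-q}\big)^{1/m}\|u\|_{L^m(Q_{r_2})}.
\]
Iterating with $m=q\varkappa^i$ and geometrically decreasing gaps between the radii, we get
\[
\|u\|^q_{L^\infty(Q_{r_1})}\le C(r_2-r_1)^{-n-q}\iint_{Q_{r_2}}|u|^q .
\]
For $m\ge q$, H\"older's inequality now bounds $\|u\|^m_{L^\infty(Q_{\rho/2})}$ by the
right side of \eqref{mos}. For $m<q$, Young's inequality gives
\[
\|u\|_{L^\infty(Q_{r_1})}\le\tfrac12\|u\|_{L^\infty(Q_{r_2})}
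+C\Big((r_2-r_1)^{-n-q}\iint_{Q_\rho}|u|^m\Big)^{1/m},
\]
and the usual iteration over the radii leads to the same bound. By continuity in $t$ with
values in $L^q_{loc}$, the bound extends to the top of $Q_{\rho/2}$.
\end{proof}

\begin{lemma}\label{Lw}
Let $\sigma=pq$. For every weak solution and every weight,
\begin{equation}\label{w}
\int_\Omega|u|^\sigma W^q\Big|_{t=t_2}\le
q\iint|u|^\sigma\big(W^pW_t+p^{-p}|\nabla W|^q\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha,h>0$. Take $\vartheta=1$ and
$\phi(z)=\big((|z|+h)^\alpha-h^\alpha\big)\operatorname{sign}z$ in \eqref{en}. This is
allowed because $u$ is bounded on the support of $W$. We have
$|\phi|^q(\phi')^{-p}\le\alpha^{-p}(|z|+h)^{p+\alpha}$. Letting $h\to0$ we obtain, with
$m=p+\alpha$,
\begin{equation}\label{walpha}
\frac pm\int_\Omega|u|^mW^q\Big|_{t_2}\le
\iint|u|^m\Big(\frac{pq}mW^pW_t+\Big(\frac p\alpha\Big)^p|\nabla W|^q\Big).
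\end{equation}
For $\alpha=p^2$ this is \eqref{w}.
\end{proof}

\begin{remark}\label{Rw}
For $W^q=e^{-m\psi}$ the bracket in \eqref{walpha} is nonpositive exactly when
$\psi_t\ge k(\alpha)|\nabla\psi|^q$, where
$k(\alpha)=p^{p-1}q^{-q}(p+\alpha)^q\alpha^{-p}$. The minimum of $k$ equals $1$ and is
attained only at $\alpha=p^2$. The energy norm corresponds to $k(1)=p^{p-1}$, which is
greater than $1$ for all $p\ne1$.
\end{remark}

\section{Proof of Theorem \ref{T1}: upper estimate of the profile}

\begin{lemma}\label{Lmv}
Let $0<\delta\le1$ and $0<\eps\le\frac12$, and let the closure of
$D=(t_0-\delta r^q,t_0)\times B_r(x_0)$ lie in $Q$. Then every weak solution satisfies
\begin{equation}\label{mv}
|u(t_0,x_0)|^q\le\frac{C\eps^{-N_0}}{r^{n+q}}
\iint_D|u(\tau,y)|^q\,e^{-qZ((1-\eps)r,\,t_0-\tau)}\,dy\,d\tau,
\end{equation}
where $N_0=q(n+q)/p$ and $C=C(n,p,d_0,\delta)$.
\end{lemma}

\begin{proof}
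Conditions \eqref{struct}, the sign of $b$ and the function $Z$ are invariant under the
scaling $(t,x)\mapsto(t_0+r^qt,x_0+rx)$. So we may assume that $r=1$ and
$(t_0,x_0)=(0,0)$. Put
\[
\rho=\eps\delta/8,\qquad\psi_0(t)=Z(1-\eps,-t),\qquad J=\iint_D|u|^qe^{-q\psi_0}.
\]
If $-\delta/2\le t<0$ and $|x|\le1-2\rho$, then $Q_\rho(t,x)\subset D$. The function
$\psi_0$ is increasing, so $\psi_0\le\psi_0(t)$ on this cylinder. By Lemma \ref{Lm} with
$m=q$, at all such points
\begin{equation}\label{rough}
|u(t,x)|\le Me^{\psi_0(t)},\qquad M^q=C\rho^{-n-q}J .
\end{equation}

Now let $\psi(t,x)=Z((|x|-\rho)_+,-t)$. This function is $C^1$ for $t<0$, vanishes for
$x\in B_\rho$, and satisfies
\begin{equation}\label{HJ}
\psi_t=|\nabla\psi|^q=\frac\psi{p|t|}.
\end{equation}
Let $\chi(t)$ grow linearly from $0$ to $1$ on $[-\delta/2,-\delta/4]$ and be equal to $1$
afterwards. Let $\zeta(x)$ be equal to $1$ on $B_{1-3\rho}$, vanish outside $B_{1-2\rho}$,
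and be linear in $|x|$ on the shell $S$ between the two spheres. We apply Lemma \ref{Lw}
with
\[
W=\chi\zeta e^{-p\psi},\qquad t_1=-\delta/2,\qquad t_2\in(-\delta/4,0).
\]
We have $W^pW_t=\chi^p\chi'\zeta^qe^{-\sigma\psi}-p\psi_tW^q$. Outside $S$ we have
$p^{-p}|\nabla W|^q=p|\nabla\psi|^qW^q$, and by \eqref{HJ} this cancels the term
$-p\psi_tW^q$. On $S$ we use $|\nabla\psi|^q\le C|t|^{-q/p}$. Therefore
\[
W^pW_t+p^{-p}|\nabla W|^q\le
\chi'(t)\zeta^q+C\big(\rho^{-q}+|t|^{-q/p}\big)e^{-\sigma\psi}\,\mathbf 1_S .
\]
On the support of $\chi'$ we have $\psi_0\le Z(1,\delta/4)\le C$. On $S$ we have
$|x|-\rho\ge1-\eps/2$, and so $\psi-\psi_0\ge c\,\eps|t|^{-1/p}$. Hence \eqref{w} and
\eqref{rough} give
\[
\int_{B_\rho}|u(t_2,x)|^\sigma dx\le
CM^\sigma\Big(1+\sup_{t<0}\big(\rho^{-q}+|t|^{-q/p}\big)e^{-c\eps|t|^{-1/p}}\Big)
\le C\eps^{-q}M^\sigma .
\]
Since $\rho^q<\delta/4$, Lemma \ref{Lm} with $m=\sigma$ in $Q_\rho(0,0)$ yields
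$|u(0,0)|^\sigma\le C\eps^{-n-q}M^\sigma$. We raise this to the power $1/p$ and insert the
value of $M^q$. The result is \eqref{mv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\Pi=\Pi_F(t,(1-\eps)s)$, $r=(1-\eps/2)s$, $\delta=1/(4K)$ and
$\theta=\delta s^q\le t/4$. Let $t'\in(t/2,t)$ and $x\in\Omega(r)$. Apply Lemma \ref{Lmv}
at $(t',x)$ with $\eps/2$ in place of $\eps$. Since $(1-\eps/2)r\ge(1-\eps)s$ and
$t'-\tau\le t-\tau$, we get
\begin{equation}\label{pt}
|u(t',x)|^q\le\frac{C\eps^{-N_0}}{r^{n+q}}\int_{t'-\delta r^q}^{t'}
e^{-qZ((1-\eps)s,\,t-\tau)}\int_{B_r(x)}|u(\tau,y)|^q\,dy\,d\tau .
\end{equation}
By \eqref{class} and Fatou's lemma, $\int_\Omega|u(\tau,y)|^qdy\le F(\tau)$. So \eqref{pt}
gives $s^n|u(t',x)|^q\le C\eps^{-N_0}\Pi$, which is the pointwise part of \eqref{upper}.
Integrating \eqref{pt} in $x$ and using Fubini's theorem, we also obtain
\begin{equation}\label{hh}
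\int_{\Omega(r)}|u(t',x)|^qdx\le C\eps^{-N_0}\Pi\qquad\forall\,t'\in(t/2,t).
\end{equation}
Next we use \eqref{en} with $\phi(z)=z$, $\vartheta=\frac12$, $t_1=t-2\theta$,
$t_2\uparrow t$ and
\[
W(\tau,x)=\min\Big(1,\frac{\tau-t_1}\theta\Big)\min\Big(1,\frac{(d(x)-r)_+}{s-r}\Big).
\]
Together with \eqref{hh} this yields
\[
\int_{t-\theta}^t\int_{\Omega(s)}|\nabla u|^q
\le C\theta\big(\theta^{-1}+(\eps s)^{-q}\big)\eps^{-N_0}\Pi\le C\eps^{-N_0-q}\,\Pi .
\]
Finally, $\E(t-\theta,s)\le F(t-\theta)\le e^{qZ(s,\theta)}\Pi\le C\Pi$. As $N=N_0+q$, the
theorem follows.
\end{proof}

\section{Proof of Theorem \ref{T2}: solutions with the extremal profile}

In this section $\Omega$ is a bounded Lipschitz domain and $a(\xi)=|\xi|^{p-1}\xi$. We
begin with a comparison lemma. Its test function is the one used by Lindgren and Lindqvist
\cite{LL}.

\begin{lemma}\label{Lc}
Let $G\subset\Omega$ be open and let $b$ be bounded on $(t_1,t_2)\times G$. Let
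$u\in C([t_1,t_2];L^q(G))\cap L^q(t_1,t_2;W^{1,q}(G))$ be a nonnegative solution of
\eqref{eq} in this cylinder, with $bu^\lambda$ integrable. Let $v>0$ be smooth near
$[t_1,t_2]\times\overline G$ and satisfy $(v^p)_t-\dv a(\nabla v)+bv^\lambda\le0$ with
$\dv a(\nabla v)$ bounded. If $(v-u)_+\in W^{1,q}_0(G)$ for a.e.\ $t$, then
\[
\int_G(v^p-u^p)_+\Big|_{t=t_2}\le\int_G(v^p-u^p)_+\Big|_{t=t_1}.
\]
\end{lemma}

\begin{proof}
Put $w=v^p-u^p$ and $S_h(w)=\min(w_+/h,1)$, where $0<h<\frac12\min v^p$. On $\{0<w<h\}$
both $u$ and $v$ lie between two positive constants that do not depend on $h$. So
$S_h(w)$ is a Lipschitz function of $(u,v)$, and $0\le S_h(w)\le C_h(v-u)_+$. Hence
$S_h(w)\in L^q(t_1,t_2;W_0^{1,q}(G))$.

We test the difference of the relations for $v$ and $u$ with $S_h(w)$ and treat the time
derivative by averaging and convexity, as in Lemma \ref{Le}. The term
$b(v^\lambda-u^\lambda)S_h(w)$ is nonnegative and can be dropped. On $\{0<w<h\}$,
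\[
\nabla w=pu^{p-1}(\nabla v-\nabla u)+p(v^{p-1}-u^{p-1})\nabla v,\qquad
|v^{p-1}-u^{p-1}|\le Ch .
\]
By the monotonicity of $a$ we obtain
\[
\int_G\int_0^wS_h(z)\,dz\,dx\,\bigg|_{t_1}^{t_2}
\le-\frac1h\iint_{\{0<w<h\}}\big(a(\nabla v)-a(\nabla u)\big)\cdot\nabla w
\le C\iint_{\{0<w<h\}}\big(1+|\nabla u|^p\big).
\]
The right side tends to zero as $h\to0$.
\end{proof}

We shall use the elementary inequality
\begin{equation}\label{shift}
Z(s+\rho,\theta)\le Z((1+\eps)s,\theta)+Z(2,1)\qquad
\text{if }0\le\rho\le\eps\theta^{1/q},\ \ 0<\eps\le1 .
\end{equation}
Indeed, either $\rho\le\eps s$, or $s<\theta^{1/q}$ and then $s+\rho\le2\theta^{1/q}$.

\begin{lemma}\label{Lb}
Let $0<\tau<t<T$, $\theta=t-\tau$ and $M>0$. Let $u\ge0$ be either a large solution, or an
energy solution whose trace on $(\tau,t)\times\partial\Omega$ is at least $M$. Assume that
\begin{equation}\label{small}
b(t',y)\big(Me^{-Z(d(y),\theta)/2}\big)^{\lambda-p}\le\theta^{-1}
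\qquad\text{for }(t',y)\in(\tau,t)\times\Omega .
\end{equation}
Then, with $c=c(n,p,T,\Omega)>0$,
\[
u(t,x)\ge c\,\eps^{n/p}Me^{-Z((1+\eps)d(x),\theta)}
\qquad\forall\,x\in\Omega,\ \forall\,\eps\in(0,\tfrac12].
\]
\end{lemma}

\begin{proof}
Barenblatt's function $\mathcal B(t,y)=t^{-\frac n{pq}}e^{-Z(|y|,t)}$ satisfies
$a(\nabla\mathcal B)=-\frac y{qt}\mathcal B^p$. It follows that
\[
\dv a(\nabla\mathcal B)=\frac1t\Big(Z(|y|,t)-\frac nq\Big)\mathcal B^p=(\mathcal B^p)_t .
\]
Moreover,
\begin{equation}\label{Bb}
\mathcal B(t,y)=C|y|^{-n/p}Z(|y|,t)^{n/q}e^{-Z(|y|,t)}\le C|y|^{-n/p}e^{-Z(|y|,t)/2}.
\end{equation}
Put $\rho=\eps\theta^{1/q}\le T^{1/q}$. The exterior cone condition at a boundary point
nearest to $x$ provides a point $x^*$ with
\[
|x-x^*|\le d(x)+\rho,\qquad\dist(x^*,\Omega)\ge\kappa\rho,\qquad\kappa=\kappa(\Omega,T)>0 .
\]
Define on $(\tau,t]\times\overline\Omega$
\[
v(t',y)=c_0M\rho^{n/p}\,e^{-\frac{t'-\tau}{p\theta}}\,\mathcal B(t'-\tau,y-x^*).
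\]
For $y\in\Omega$ we have $|y-x^*|\ge\max(\kappa\rho,d(y))$. By \eqref{Bb} we can therefore
fix $c_0=c_0(n,p,\kappa)$ so that $v\le Me^{-Z(d(y),\theta)/2}\le M$. Then \eqref{small}
gives
\[
(v^p)_{t'}-\dv a(\nabla v)=-v^p/\theta\le-bv^\lambda .
\]
Apply Lemma \ref{Lc} on $[t_1,t]$, where $t_1\in(\tau,t)$. For an energy solution we take
$G=\Omega$. For a large solution we take $G=\Omega(s)$ with $s$ so small that $u>M$ near
$[t_1,t]\times\partial G$, and then let $s\to0$. In both cases
\[
\int_\Omega(v^p-u^p)_+(t,y)\,dy\le\int_\Omega v(t_1,y)^p\,dy\to0\qquad\text{as }t_1\to\tau .
\]
Thus $u(t,x)\ge v(t,x)=c_0e^{-1/p}\eps^{n/p}Me^{-Z(|x-x^*|,\theta)}$, and \eqref{shift}
completes the proof.
\end{proof}

The following existence statement is of a standard type (compare \cite{AL}). We prove it
in the form that we need, for all $p>0$.

\begin{lemma}\label{Lx}
Let $b\equiv0$. Let $\Psi\in C([0,T);W^{1,\infty}(\Omega))$ be nondecreasing in $t$, with
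$\Psi(0,\cdot)=0$. Then there is an energy solution $u\ge0$, nondecreasing in $t$, such
that $u(0,\cdot)=0$, $u-\Psi\in W^{1,q}_0(\Omega)$ for a.e.\ $t$, and
$\E^{(u)}(t,0)\le C(p)\,\E^{(\Psi)}(t,0)$ for all $t<T$.
\end{lemma}

\begin{proof}
Let $h>0$, $\Psi_i=\Psi(ih,\cdot)$ and $u_0=0$. For $0<ih<T$ let $u_i$ be the minimizer of
the strictly convex functional
$\int_\Omega\big(\frac hq|\nabla v|^q+\frac1q|v|^q-u_{i-1}^pv\big)$ on
$\Psi_i+W_0^{1,q}(\Omega)$. Replacing $u_i$ by $|u_i|$ shows that $u_i\ge0$, and
\begin{equation}\label{rothe}
u_i^p-h\dv a(\nabla u_i)=u_{i-1}^p .
\end{equation}
The comparison principle for this monotone elliptic equation gives, by induction,
$u_{i-1}\le u_i\le\max\Psi_i$. Test \eqref{rothe} with $u_i-\Psi_i$ and sum over $i\le l$.
Since $(u_i^p-u_{i-1}^p)u_i\ge\frac pq(u_i^q-u_{i-1}^q)$ and $\Psi_i\le\Psi_l$, we get
\[
\frac pq\int_\Omega u_l^q+h\sum_{i\le l}\int_\Omega|\nabla u_i|^q\le
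\int_\Omega u_l^p\Psi_l+h\sum_{i\le l}\int_\Omega|\nabla u_i|^p|\nabla\Psi_i| .
\]
By Young's inequality,
\begin{equation}\label{disc}
\int_\Omega u_l^q+h\sum_{i\le l}\int_\Omega|\nabla u_i|^q\le
C(p)\Big(\int_\Omega\Psi_l^q+h\sum_{i\le l}\int_\Omega|\nabla\Psi_i|^q\Big).
\end{equation}

Let $u^h=u_i$ for $t\in((i-1)h,ih]$. On each cylinder $(0,T')\times\Omega$ with $T'<T$,
the functions $u^h$ are monotone in $t$ and bounded in $L^\infty$ and in $L^q(W^{1,q})$.
They are therefore bounded in $BV$. Along a sequence $h\to0$ they converge to a function
$u$ a.e.\ and weakly in $L^q(W^{1,q})$, on all these cylinders.

By \eqref{rothe}, the functions $\dv a(\nabla u^h)$ are nonnegative and bounded in $L^1$,
so the truncation argument of Boccardo and Murat \cite{BM} applies. Multiply
$\dv a(\nabla u^h)$ by $\eta\,T_k(u^h-u)$, where $0\le\eta\in C_c^\infty(Q)$ and $T_k$ is
the truncation at $\pm k$. Since $T_k(u^h-u)\to0$ in $L^q$ and weakly in $L^q(W^{1,q})$,
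we find
\[
\limsup_{h\to0}\iint_{\{|u^h-u|<k\}}\eta\,
\big(a(\nabla u^h)-a(\nabla u)\big)\cdot(\nabla u^h-\nabla u)\le C_\eta k\qquad\forall\,k>0 .
\]
By the strict monotonicity of $a$, $\nabla u^h\to\nabla u$ in measure. Consequently
$a(\nabla u^h)\to a(\nabla u)$ weakly in $L^{q/p}$. Summing \eqref{rothe} and passing to
the limit, we obtain
\[
u(t)^p=\int_0^t\dv a(\nabla u)\,d\tau\quad\text{in }(W^{1,q}_0(\Omega))^*
\quad\text{for a.e. }t .
\]
The function $u$ is monotone in $t$ and bounded for $t\le T'$, so it has one-sided limits
in $L^q(\Omega)$ at every time. The last identity shows that they coincide and that the
limit at $t=0$ is zero. Thus $u$ is an energy solution. The energy bound follows from
\eqref{disc} by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We start one boundary pulse each time $F$ doubles. Let $2^{j_0}\le F(0)<2^{j_0+1}$. For
integers $j\ge j_0$ put
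\[
\tau_j=\inf\{t:F(t)\ge2^j\},\qquad\theta_j=T-\tau_j,\qquad M_j^q=2^j\theta_j^{-1/q},
\]
\[
\Psi^{j}(t,x)=M_j\,\frac{(t-\tau_j)_+}{\theta_j}\,\big(1-\theta_j^{-1/q}d(x)\big)_+,
\qquad\Psi=\sum_{j\ge j_0}\Psi^{j} .
\]
Up to a time $t<T$ only the terms with $\tau_j<t$ are present, and for them $2^j\le F(t)$.
In particular, the sum is locally finite. In a Lipschitz domain $|\{d<\rho\}|\le C\rho$,
and so $\E^{(\Psi^j)}(T,0)\le CM_j^q\theta_j^{1/q}=C2^j$. Since $\E^{1/q}$ is a norm,
\[
\E^{(\Psi)}(t,0)^{1/q}\le C\sum_{2^j\le F(t)}2^{j/q}\le CF(t)^{1/q}.
\]
The solution $u$ of Lemma \ref{Lx} thus satisfies $\E(t,0)\le C_0F(t)$, with
$C_0=C_0(p,\Omega)$. The equation is homogeneous, so $C_0^{-1/q}u$ is a solution that
satisfies \eqref{class}. It remains to prove \eqref{lower} for $u$.

Fix $\tau\in(0,T)$ and choose $j$ with $2^j\le F(\tau)<2^{j+1}$. Then
$\theta_j\ge T-\tau$. After the time $\tau_j+\eps\theta_j$ the boundary values of $u$ are
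at least $\eps M_j$. We apply Lemma \ref{Lb} from that time on and let $t\to T$. As
$(1+\eps)(1-\eps)^{-1/q}\le1+4\eps$, we obtain
\begin{equation}\label{lowpt}
u(T,x)^q\ge c\,\eps^{q+qn/p}\,F(\tau)\,\theta_j^{-1/q}\,
e^{-qZ((1+4\eps)d(x),\theta_j)}\qquad\forall\,x\in\Omega .
\end{equation}
Let $s\le s_0$ and $\rho=c'\eps\theta_j^{1/q}$, where
$c'=\min\big(1,\frac12(R-s_0)T^{-1/q}\big)$. Since
$\Omega(s+\rho)+B_\rho\subset\Omega(s)$ and $s+\rho\le\frac12(R+s_0)$, the Brunn--Minkowski
inequality gives
\[
|\Omega(s)\setminus\Omega(s+\rho)|\ge c\rho\,|\Omega(s+\rho)|^{1-1/n}\ge c\rho .
\]
On this layer \eqref{shift} shows that
$Z((1+4\eps)d(x),\theta_j)\le Z((1+7\eps)s,T-\tau)+C$. Integrating \eqref{lowpt} over the
layer, we find
\[
\int_{\Omega(s)}u(T,x)^qdx\ge c\,\eps^{1+q+qn/p}F(\tau)\,e^{-qZ((1+7\eps)s,\,T-\tau)} .
\]
We take the supremum over $\tau$, replace $\eps$ by $\eps/7$, and note that
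$1+q+qn/p\le N$. This proves the second inequality in \eqref{lower}. The first follows by
monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
We return to general $\Lambda$ and use Theorem \ref{T1} with $t=T$ and
$K=\max(1,R^q/(\Lambda T))$. By \eqref{Z},
\begin{equation}\label{qZ}
qZ(s,\theta)=p\Big(\frac{s^q}{q\Lambda}\Big)^{1/p}\theta^{-1/p}.
\end{equation}
The maximum of $\omega\theta^{-1/(p+\mu)}-qZ(s,\theta)$ over $\theta>0$ equals $X(s)$ and
is attained at the point $\theta_s$ given by
\[
\theta_s^{\frac\mu{p+\mu}}=\frac{s^q}{q\Lambda}\Big(\frac{p+\mu}\omega\Big)^p .
\]
Hence $\Pi_{F_\mu}(T,s)\le e^{X(s)}$, with equality if $\theta_s<T$. For
$\eps=\frac12(1+X(s))^{-1}$ we have $|X((1\pm\eps)s)-X(s)|\le C(p,\mu)$. With this $\eps$,
Theorems \ref{T1} and \ref{T2} give Corollary \ref{C1}.

For general $F$, \eqref{qZ} shows that $\Pi_F(T,s)$ is finite if $s>s_*$ and infinite if
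$s<s_*$. The first assertion of Corollary \ref{C2} follows from \eqref{upper} with small
$\eps$. The second follows from \eqref{lowpt}: since $T-\tau\le\theta_j\le T$, that
inequality gives $u(T,x)^q\ge c(\eps)\,\Pi_F(T,(1+4\eps)d(x))$.
\end{proof}

\section{Limiting profile of large solutions: proof of Theorem \ref{T3}}

Again $\Lambda=1$. The global condition \eqref{class} is now replaced by a local estimate
of Keller--Osserman type.

\begin{lemma}\label{Lko}
Assume \eqref{struct}. If the closure of $Q_\rho=Q_\rho(\tau,y)$ lies in $Q$ and
$b\ge b_0>0$ on $Q_\rho$, then every weak solution satisfies
$|u(\tau,y)|\le C(b_0\rho^q)^{-\gamma}$, where $C=C(n,p,\lambda,d_0)$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be equal to $1$ on $Q_{\rho/2}$ and vanish on the parabolic boundary
of $Q_\rho$, with $|\zeta_t|+|\nabla\zeta|^q\le C\rho^{-q}$. Put $\ell=(\lambda+1)\gamma>1$,
so that $(\ell-1)(\lambda+1)=q\ell$. Inequality \eqref{en} with $\phi(z)=z$ and
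$W=\zeta^\ell$ gives
\[
b_0\iint_{Q_\rho}|u|^{\lambda+1}\zeta^{q\ell}\le
C\rho^{-q}\iint_{Q_\rho}|u|^q\zeta^{q(\ell-1)} .
\]
Let $I$ be the average of $|u|^{\lambda+1}\zeta^{q\ell}$ over $Q_\rho$. By H\"older's
inequality $b_0I\le C\rho^{-q}I^{q/(\lambda+1)}$, that is,
$I^{1/(\lambda+1)}\le C(b_0\rho^q)^{-\gamma}$. It remains to use Lemma \ref{Lm} in
$Q_{\rho/2}$ with $m=\lambda+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Put $\delta=\min(1,T/(8R^q))$, $r'=(1-\eps/2)r$ and $\rho=\delta\eps r/2$. Let
$(\tau,y)\in D=(t-\delta(r')^q,t)\times B_{r'}(x)$. Then
$Q_\rho(\tau,y)\subset(T/4,\tau)\times B_r(x)$, and on this cylinder
$b\ge\beta(\tau)g(d(x)-r)$. By Lemma \ref{Lko},
\[
|u(\tau,y)|\le C\eps^{-q\gamma}\big(r^qg(d(x)-r)\big)^{-\gamma}\beta(\tau)^{-\gamma}.
\]
We insert this into \eqref{mv}, written for $D$ with $\eps/2$ in place of $\eps$, and
obtain \eqref{L1}.

(ii) The upper estimate is (i) with $g(s)=b_1s^\nu$, $r=(1-\eps/2)d(x)$ and $\eps/2$ in
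place of $\eps$. For the lower estimate let $\tau\in(0,t)$ and $\theta=t-\tau$. On
$(\tau,t)\times\Omega$ we have $b\le b_2\beta(\tau)d^\nu$, and
\[
d^\nu e^{-(\lambda-p)Z(d,\theta)/2}\le C\theta^{\nu/q}.
\]
So \eqref{small} holds with $M=c\,(\beta(\tau)\theta^{1+\nu/q})^{-\gamma}$ for a small
constant $c$. If $\theta\le d(x)^q$, then Lemma \ref{Lb} gives
\begin{equation}\label{last}
d(x)^{(q+\nu)\gamma}u(t,x)\ge
c\,\eps^{n/p}\beta(\tau)^{-\gamma}e^{-Z((1+\eps)d(x),\,t-\tau)} .
\end{equation}
If $\theta>d(x)^q$, we use \eqref{last} at $\tau'=t-d(x)^q>\tau$. There
$\beta(\tau')^{-\gamma}\ge\beta(\tau)^{-\gamma}$, and the exponential factor is at least
$e^{-Z(2,1)}$. Hence \eqref{last} holds, with a smaller $c$, for all $\tau\in(0,t)$. Taking
the supremum over $\tau$ completes the proof of \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
As $t\to T$, the function $H(t,s)$ increases to $H(T,s)$, and $H(T,s)^q$ is the expression
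$\Pi_F(T,s)$ with $F=\beta^{-q\gamma}$. By \eqref{qZ} it is finite for $s>s_\beta$ and
infinite for $s<s_\beta$. The first assertion now follows from \eqref{L2} with small $\eps$.
If $\beta=1/F_\mu$ and $s$ is small, then $q\ln H(T,s)$ is the function \eqref{X} with
$q\gamma\omega$ in place of $\omega$. The second assertion follows from \eqref{L2} with
$\eps=d(x)^{q/\mu}$.
\end{proof}

\noindent{\bf Example 1.} Let $F=(T-t)^{-k}$ with $k>0$. Then $\Pi_F(T,s)=Cs^{-qk}$ for
small $s$. Theorems \ref{T1} and \ref{T2} with $\eps=\frac12$ show that the largest
possible value of $\E(T,s)$ lies between two constant multiples of $s^{-qk}$. Likewise, for
$\beta=(T-t)^k$ every large solution in Theorem \ref{T3}(ii) lies, for $t\ge T/2$, between
two constant multiples of
\[
d(x)^{-(q+\nu)\gamma}\big(T-t+d(x)^q\big)^{-k\gamma}.
\]
For $p=1$ this is the expression that appears in \cite{DPP}.

\medskip
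\noindent{\bf Example 2.} Let $\ln F(t)=(T-t)^{-1/p}/|\ln(T-t)|$ near $t=T$. This regime
has $s_*=0$ but grows faster than every $F_\mu$. Put $L=|\ln(T-\tau)|$ and
$k=p(s^q/(q\Lambda))^{1/p}$. The quantity to be maximized in $\ln\Pi_F(T,s)$ is
$e^{L/p}(L^{-1}-k)$. It is negative for $L>1/k$, and at $L=1/k-1$ it is at least
$k^2e^{L/p}$. We apply Theorems \ref{T1} and \ref{T2}, letting first $s\to0$ and then
$\eps\to0$. The extremal profile turns out to be doubly exponential:
\[
\ln\ln\E(T,s)\sim p^{-2}(q\Lambda)^{1/p}\,s^{-q/p}\qquad\text{as }s\to0 .
\]

\end{document}
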